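# A positive mass theorem for helicoidal minimal ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman and McCuan proved that certain minimal ends containing a vertical and a horizontal ray are embedded and asymptotic to a helicoid. We determine the exact rate of convergence, with no symmetry assumption. The first term of the expansion defines a *mass* $m$. We prove that a complete one-ended immersed minimal surface with a helicoidal end and a vertical ray has $m\ge0$, with equality only for the helicoid. For every other such surface, the maximal distance from the helicoid outside the ball of radius $\rho$ is asymptotic to $m/(2\log\rho)$.

## 1. Introduction

### Previous results

Let $E\subset\mathbb R^3$ be a complete minimal annular end, conformally a punctured disk, with Weierstrass data $(g,dh)$. Hoffman and McCuan [HM] assume:

> **(HM)** The forms $dg/g$ and $dh$ have double poles at the puncture, and $dh$ has no residue.

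They prove that if $E$ also contains a vertical ray and a horizontal ray, then a subend is embedded and asymptotic to a helicoid.

Hauswirth, Pérez and Romon [HPR] removed the rays. They showed that an end with data $g=e^{iz+f(z)}$, $dh=dz$, $f(\infty)=0$ has an embedded subend, and is $C^0$-asymptotic to a helicoid if its flux vanishes. Bernstein and Breiner [BB], following Meeks and Rosenberg [MR], proved that every nonflat complete embedded minimal surface with finite topology and one end has such an end.

The most general result is due to Meeks and Pérez [MP], who classify the complete embedded annular ends of infinite total curvature. Such an end is asymptotic to a helicoid if and only if its flux vanishes. In that case it has the data above, up to a similarity. For complete surfaces they obtain convergence in every $C^j$ norm.

Complete embedded examples exist in every genus [WHW, HTW], and these examples contain the axis of the helicoid. The examples of [HTW], and the symmetric embedded genus-one helicoids [HW], meet the helicoid in exactly two lines.

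These results are qualitative. To my knowledge, the exact rate of convergence was not known, nor was any inequality for its leading coefficient.

### The main theorem

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. The helicoid $H$ and its unit normal are
$$H(\zeta)=(e^{i\eta}\sinh\xi,\ \eta),\qquad \nu(\zeta)=(-ie^{i\eta}\operatorname{sech}\xi,\ \tanh\xi),\qquad \zeta=\xi+i\eta .$$
For an end $E$ put
$$D(\rho)=\sup\{\operatorname{dist}(p,H):p\in E,\ |p|\ge\rho\}.$$

**Main Theorem.** *Let $E$ satisfy (HM) and contain a vertical ray. After a similarity, the following hold.*

*(a) A subend of $E$ is an embedded normal graph $H+u\nu$ over a neighborhood of infinity in $H$. There is $m\in\mathbb R$ such that*
$$u=-m\,\frac{\eta\tanh\xi}{\xi^2+\eta^2}+O(|\zeta|^{-2}),\qquad \lim_{\rho\to\infty}D(\rho)\log\rho=\frac{|m|}{2}.$$
*Every real number $m$ occurs.*

*(b) If $E$ is the only end of a connected, complete, immersed minimal surface without boundary, then $m\ge0$. Equality holds if and only if the surface is $H$.*

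Part (b) allows any genus and assumes neither embeddedness nor orientability. It applies to all the examples in [WHW, HTW].

### Results without symmetry

Call an end **helicoidal** if, after a similarity and passage to a subend, it is given on $\{|z|>R\}$, $z=x+iy$, by $X=(W,x_3)$ with
$$dW=\tfrac12\Big(g\,dz+\overline{g^{-1}dz}\Big),\qquad x_3=y,\qquad g=e^{z+f(z)},\qquad \oint g\,dz=\oint g^{-1}dz=0. \tag{1}$$
Here $f=\sum_{j\ge1}c_jz^{-j}$ is holomorphic at $\infty$.

This is the Weierstrass representation with $dh=-i\,dz$, followed by a quarter turn. The last condition in (1) says that the flux vanishes. By [MP], every complete embedded annular end with infinite total curvature and zero flux is helicoidal.

We always place helicoidal ends in the position (1), with the additive constant in $W$ fixed by (5) below. If $f\equiv0$, the end is an end of $H$. Otherwise its **order** is the least $k$ with $c_k\ne0$. Its **mass** is
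$$m=-\operatorname{Re}c_1 .$$

**Theorem 1 (sharp asymptotics).** *A helicoidal end of order $k$ has a subend that is an embedded normal graph $H+u\nu$ over a neighborhood of infinity. The function $u$ is a real-analytic function of $(\tanh\xi,1/\zeta)$ near $[-1,1]\times\{0\}$, and*
$$u=-\tanh\xi\ \operatorname{Im}(c_k\zeta^{-k})+O(|\zeta|^{-k-1}).$$
*Every $(\xi,\eta)$-derivative of the remainder is also $O(|\zeta|^{-k-1})$. Moreover,*
$$\lim_{\rho\to\infty}(\log\rho)^kD(\rho)=\max_{t\in\mathbb R}\Big|\operatorname{Im}\frac{c_k}{(1+it)^k}\Big|>0. \tag{2}$$
*Every $k\ge1$ and every $c_k\neq0$ occur.*

Let $r=|W|$ be the distance to the $x_3$-axis. Write $r=\sinh\varrho$ and define
$$s=\frac1{\cosh\varrho},\qquad \lambda=\frac{\cosh\varrho\,(\sinh\varrho\cosh\varrho-\varrho)}{\sinh^3\varrho}.$$
We will see that $0<\lambda<1$. For an immersed surface $M$, let $N_r$ and $N_\theta$ be the radial and angular components of a unit normal. Let $n(r,t)$ be the number of points of $M$ mapped to the circle $\{|W|=r,\ x_3=t\}$.

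**Theorem 2 (mass formula).** *Let $M$ be a connected, complete, immersed minimal surface without boundary whose only end is helicoidal. Then*
$$2\pi m=\int_M\Big[\lambda\,(|N_\theta|-s)^2+(2-\lambda-\lambda s^2)N_r^2\Big]dA+\int_{\mathbb R}\int_0^\infty 2\lambda s\,\big(n(r,t)-2\big)\,dr\,dt, \tag{3}$$
*and both integrals converge absolutely. If $M$ contains a vertical ray, then $n\ge2$ almost everywhere. In that case $m\ge0$, with equality if and only if $M=H$.*

**Theorem 3 (topology bounds the rate).** *Let $M\neq H$ be a connected, complete, orientable immersed minimal surface of genus $\gamma$ without boundary, whose only end is helicoidal. Then the order satisfies $k\le4\gamma-1$. If $\gamma=1$, then $k=1$.*

Thus every genus-one helicoid, symmetric or not, approaches $H$ at exactly the rate $1/\log\rho$. I do not know whether $m\ge0$ holds without the vertical ray.

## 2. A normal form

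**Lemma 4.** *Let $G=1+\sum_{j\ge1}G_jz^{-j}$ be holomorphic at $\infty$, and suppose $\oint e^zG\,dz=0$. Then $e^zG$ has a unique primitive $e^zA$ with $A$ holomorphic at $\infty$. It satisfies $A=1+G_1/z+O(z^{-2})$.*

*Proof.* Write $A=\sum_{n\ge0}A_nz^{-n}$. The equation $A'+A=G$ says that $A_0=1$ and $A_n-(n-1)A_{n-1}=G_n$ for $n\ge1$. The residue hypothesis says that $\sum_{j\ge1}G_j/(j-1)!=0$. Hence
$$A_n=(n-1)!\sum_{j=1}^n\frac{G_j}{(j-1)!}=-(n-1)!\sum_{j>n}\frac{G_j}{(j-1)!}.$$
If $|G_j|\le CB^j$, then $|A_n|\le CB^n\sum_{l\ge1}B^l/l!$. So the series for $A$ converges near $\infty$. ∎

For a helicoidal end, apply the lemma to $e^{f(z)}$ and to $e^{-f(-z)}$. We obtain unique functions $P=e^{z+a(z)}$ and $Q=e^{-z+b(z)}$, with $a,b$ holomorphic and vanishing at $\infty$, such that
$$P'=g,\qquad Q'=-1/g,\qquad a=\frac{c_1}z+O(z^{-2}),\qquad b=-\frac{c_1}z+O(z^{-2}). \tag{4}$$
We fix the horizontal position of the end by
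$$W=\tfrac12(P-\overline Q). \tag{5}$$

The next proposition solves the period conditions in (1) explicitly.

**Proposition 5.** *Germs of ends (1) correspond bijectively to holomorphic germs $\sigma(\omega)=O(\omega^{-2})$ at $\infty$. The correspondence is given by*
$$q'=e^\sigma\sqrt{1-\sigma'^2}-1,\qquad q(\infty)=0,\qquad z=\omega+q(\omega),$$
$$X(\omega)=\Big(\tfrac12\big(e^{\omega+\sigma}-\overline{e^{-\omega+\sigma}}\big),\ \operatorname{Im}(\omega+q)\Big). \tag{6}$$
*The end has order $k$ and leading coefficient $c_k$ exactly when $\sigma=kc_k\omega^{-k-1}+\cdots$ with $c_k\neq0$. In that case $q=-c_k\omega^{-k}+\cdots$.*

*Proof.* Given the end, put $\omega=z+(a-b)/2$ and $\sigma=(a+b)/2$. By (4), $\omega$ is a coordinate near $\infty$, $\sigma=O(\omega^{-2})$, and $q:=z-\omega$ vanishes at $\infty$. We have $P=e^{\omega+\sigma}$ and $Q=e^{-\omega+\sigma}$. The identity $dP\,dQ=-dz^2$ becomes $(1+q')^2=e^{2\sigma}(1-\sigma'^2)$.

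Conversely, given $\sigma$, the expression for $q'$ is $O(\omega^{-2})$, so $q$ is single-valued. Define $P=e^{\omega+\sigma}$, $Q=e^{-\omega+\sigma}$ and $g=dP/dz$. Then $dQ/dz=-1/g$ and
$$g=e^\omega\sqrt{\frac{1+\sigma'}{1-\sigma'}}=e^{z+f},\qquad f=-q+\operatorname{artanh}\sigma' .$$
Since $P$ and $Q$ are single-valued, (1) holds. The two constructions are inverse to each other by the uniqueness in Lemma 4. The formulas for $q'$ and $f$ give the leading terms. ∎

**Lemma 6.** *An end satisfying (HM) and containing a vertical ray is helicoidal, and the ray remains vertical in the position (1). For any end (1) containing a vertical ray, $c_1$ is real and*
$$W(-\bar z)=-W(z). \tag{7}$$

*Proof.* By (HM), $z=i\int dh$ is a coordinate near the puncture $z=\infty$, and we may take $x_3=\operatorname{Im}z$. Write $g'/g=a_0+a_1/z+\cdots$. Then $a_0\ne0$, and $a_1\in\mathbb Z$ because $g$ is single-valued.

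A distant segment of the ray lifts to an arc orthogonal to the level curves of $x_3$. On this arc $\operatorname{Re}z$ equals a constant $x_0$, and $|g|=1$. By analyticity, $|g|=1$ on a half-line in $\{\operatorname{Re}z=x_0\}$. Translate $z$ so that $x_0=0$. For an end already in the form (1) no translation is needed, since $\log|g|=x+o(1)$. The identity theorem gives
$$g(z)\,\overline{g(-\bar z)}=1. \tag{8}$$

Logarithmic differentiation shows that $a_0$ is real and $a_1$ is purely imaginary. Hence $a_1=0$. Replacing $(X,z)$ by $(a_0X,a_0z)$, we get $g=Ce^{z+f}$ with $f(\infty)=0$. By (8), $|C|=1$ and $c_1$ is real. A rotation about the vertical axis makes $C=1$.

Let $\kappa_\pm$ be the coefficient of $1/z$ in the Laurent series of $g^{\pm1}$. Since $W$ is single-valued, $\kappa_+=\overline{\kappa_-}$. By (8), $\kappa_-=-\overline{\kappa_+}$. So both vanish, and (1) holds.

Finally, (8) and the uniqueness in Lemma 4 give $Q(z)=\overline{P(-\bar z)}$. This implies (7). ∎

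## 3. Proof of Theorem 1

**The graph.** Put $\tau=\tanh\xi$ and $\kappa=1/\zeta$. We look for $\omega=\zeta+\delta+i\varepsilon$ and $u$, with $\delta,\varepsilon,u$ real and small, such that $X(\omega)=H(\zeta)+u\nu(\zeta)$.

Write $\sigma(\omega)=\alpha+i\beta$. By (6), $W=e^{\alpha+i\operatorname{Im}\omega}\sinh(\operatorname{Re}\omega+i\beta)$. After dividing the horizontal equation by $e^{i\eta}\cosh\xi$, the system becomes
$$\begin{aligned}e^{\alpha+i\varepsilon}\big[\tau\cosh(\delta+i\beta)+\sinh(\delta+i\beta)\big]&=\tau-iu(1-\tau^2),\\ \varepsilon+\operatorname{Im}q(\omega)&=\tau u.\end{aligned} \tag{9}$$

Since $1/\omega=\kappa/(1+\kappa(\delta+i\varepsilon))$, this system is real-analytic in $(\tau,\kappa,\delta,\varepsilon,u)$. At $\kappa=0$ it has the solution $\delta=\varepsilon=u=0$. Its linearization in the unknowns there is
$$(\delta,\varepsilon,u)\mapsto\big(\delta,\ \tau\varepsilon+(1-\tau^2)u,\ \varepsilon-\tau u\big),$$
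which has determinant $-1$ for every $\tau$. The analytic implicit function theorem and compactness give a solution that is real-analytic in $(\tau,\kappa)$ near $[-1,1]\times\{0\}$.

By Proposition 5, $\alpha,\beta=O(|\kappa|^{k+1})$ and $q(\omega)=-c_k\kappa^k+O(|\kappa|^{k+1})$. Thus $\delta,\varepsilon,u=O(|\kappa|^k)$. Since $2k\ge k+1$, the system (9) gives
$$\tau\varepsilon+(1-\tau^2)u=O(|\kappa|^{k+1}),\qquad \varepsilon-\tau u=\operatorname{Im}(c_k\kappa^k)+O(|\kappa|^{k+1}).$$
Eliminating $\varepsilon$ gives the stated expansion of $u$. The operators $\partial_\xi$ and $\partial_\eta$ preserve the class of analytic functions of $(\tau,\kappa)$ that vanish to order $k+1$ at $\kappa=0$. This gives the derivative bounds.

In the same way, the map $\zeta\mapsto\omega$ differs from the identity by a term that tends to zero in $C^1$ at infinity. After cutting off that term on a large disk, the map becomes a diffeomorphism of $\mathbb C$. So the graph is an entire subend.

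**Embeddedness and distance.** We claim that
$$|(B-A)\cdot\nu(A)|\le2|B-A|^2\qquad\text{for all }A,B\in H.$$
By screw invariance we may take $A=(r_1,0)$ and $B=(r_2e^{i\theta},\theta)$, with $r_1,r_2\in\mathbb R$. Then
$$(B-A)\cdot\nu(A)=\frac{r_1(\theta-\sin\theta\cos\theta)-(r_2-r_1\cos\theta)\sin\theta}{\sqrt{1+r_1^2}}.$$
The claim follows from $|\theta-\sin\theta\cos\theta|\le\theta^2$ and $|B-A|^2\ge(r_2-r_1\cos\theta)^2+\theta^2$.

Consequently
$$|A+u\nu(A)-B|^2\ge u^2+(1-4|u|)\,|B-A|^2 .$$
For $|u|<1/4$, the point $A$ is therefore the unique point of $H$ nearest to $A+u\nu(A)$. So the graph is embedded near infinity, and its distance to $H$ at each point is $|u|$.

**The limit (2).** Let $\Theta$ be the maximum in (2). It is positive because $\arg(1+it)$ is not constant.

At a point of the graph outside the ball of radius $\rho$, either $|\eta|\ge\rho/3$ or $|\xi|\ge\log\rho-O(1)$. In the first case $u=O(\rho^{-k})$. In the second case, writing $\zeta=\xi(1+it)$ gives $|u|\le\Theta|\xi|^{-k}+O(|\xi|^{-k-1})$. This bound is asymptotically attained at $\xi=\log(4\rho)$ with $t$ a maximizer. This proves (2).

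Every pair $(k,c_k)$ occurs by Proposition 5. ∎

## 4. Proof of Theorem 2

We combine the first variation formula with a calibration-type identity that is sharp on the helicoid.

### Step 1: a pointwise identity

With $r=\sinh\varrho$, define
$$\Phi(r)=\Psi(\varrho)=\tfrac12\varrho^2-\varrho\coth\varrho+1 .$$
The function $\Psi$ is even and analytic on $\mathbb R$. Hence $\Phi=F(r^2)$ with $F$ smooth on $[0,\infty)$, and $\Phi$ is a smooth function on $\mathbb R^3$.

We have $\Psi'=\varrho\coth^2\varrho-\coth\varrho$ and $r\Phi'=\varrho\coth\varrho-1$. Direct computation gives
$$\frac{\Phi'}r=1-\lambda,\qquad \Phi''+\frac{\Phi'}r=\lambda s^2,\qquad 1+\Psi''=2\lambda. \tag{10}$$
Here $\lambda>0$ because $\sinh\varrho\cosh\varrho>\varrho$, and $\lambda<1$ because $\varrho\coth\varrho>1$. Since $s\,dr=d\varrho$, the last identity in (10) gives
$$K(r):=\int_0^r2\lambda s\,dr=\varrho+\Psi'(\varrho). \tag{11}$$

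On a minimal surface, away from the axis,
$$|\nabla x_3|^2=N_r^2+N_\theta^2,\qquad \Delta\Phi=\Phi''(1-N_r^2)+\frac{\Phi'}r(1-N_\theta^2).$$
By (10), the sum of these is $(2-\lambda-\lambda s^2)N_r^2+\lambda(N_\theta^2+s^2)$. Thus
$$|\nabla x_3|^2+\Delta\Phi=\mathcal D+2\lambda s|N_\theta|, \tag{12}$$
where
$$\mathcal D=\lambda(|N_\theta|-s)^2+(2-\lambda-\lambda s^2)N_r^2\ge0 .$$
The preimage of the axis has measure zero in $M$, so (12) holds almost everywhere.

### Step 2: integration

For large $L$ and $T$, let $M_{L,T}$ be the compact part of $M$ enclosed by the boundary of the rectangle $\{|x|\le L,\ |y|\le T\}$ in the $z$-plane. By the maximum principle, $|x_3|\le T$ on $M_{L,T}$. As $L\to\infty$, these sets exhaust $M\cap\{|x_3|\le T\}$.

The function $x_3$ is harmonic, and boundary fluxes are conformally invariant. The divergence theorem therefore gives
$$\int_{M_{L,T}}\big(|\nabla x_3|^2+\Delta\Phi\big)dA=4LT+\int_{-T}^T\big[\Phi_x(L+it)-\Phi_x(-L+it)\big]dt+J_L(T)-J_L(-T), \tag{13}$$
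where $J_L(t)=\int_{-L}^L\Phi_y(x+it)\,dx$.

By (4) and (5), as $x\to\pm\infty$,
$$\varrho=|x|+O(1/|x|),\qquad \varrho_x=\pm1+O(x^{-2}). \tag{14}$$
So $r$ increases strictly to infinity along both ends of each level set. For fixed $T$, it follows that $n(r,t)=2$ for all $|t|\le T$ and all sufficiently large $r$.

The map $(r,x_3):M\to\mathbb R^2$ has Jacobian $|N_\theta|$. For $L$ large, the area formula gives
$$\int_{M_{L,T}}2\lambda s|N_\theta|\,dA=\int_{-T}^T\Big[\int_0^\infty2\lambda s\,(n-2)\,dr+K\big(r(L+it)\big)+K\big(r(-L+it)\big)\Big]dt. \tag{15}$$

We have $\Psi'(\varrho)=\varrho-1+O(\varrho e^{-2\varrho})$ as $\varrho\to\infty$. By (11) and (14), on the sides $x=\pm L$,
$$\pm\Phi_x=L-1+O(1/L),\qquad K=2L-1+O(1/L).$$
Insert (13) and (15) into (12). The divergent terms cancel, because
$$4LT+4T(L-1)-4T(2L-1)=0 .$$
Letting $L\to\infty$, we obtain
$$\int_{M\cap\{|x_3|\le T\}}\mathcal D\,dA+\int_{-T}^T\int_0^\infty2\lambda s\,(n-2)\,dr\,dt=\lim_{L\to\infty}\big[J_L(T)-J_L(-T)\big]. \tag{16}$$

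### Step 3: the remaining boundary term is the mass

Put $S=r^2$. By (5),
$$4S=e^{2x+2\operatorname{Re}a}+e^{-2x+2\operatorname{Re}b}-2\operatorname{Re}e^{a+b}.$$
By (4), uniformly for large $|z|$,
$$S=\sinh^2x+O\Big(\frac{\cosh^2x}{|z|}\Big),\qquad S_y=\sinh(2x)\operatorname{Im}\frac{c_1}{z^2}+O\Big(\frac{\cosh^2x}{|z|^3}\Big).$$

The function $F'(S)=(\varrho\coth\varrho-1)/(2S)$ satisfies
$$|F'(S)|+(1+S)|F''(S)|\le C\,\frac{\log(2+S)}{1+S}.$$
Also $F'(\sinh^2x)\sinh 2x=\Psi'(x)=x+O(1)$ for all real $x$. Therefore
$$\Phi_y=F'(S)S_y=\Psi'(x)\operatorname{Im}\frac{c_1}{z^2}+O\Big(\frac{1+|x|}{|z|^3}\Big)=\operatorname{Im}\frac{c_1x}{z^2}+O(|z|^{-2}).$$

Along $y=\pm T$ the error term integrates to $O(1/T)$. For the main term,
$$\lim_{L\to\infty}\int_{-L}^L\frac{x\,dx}{(x\pm iT)^2}=\mp i\pi .$$
Hence $\lim_{L\to\infty}J_L(\pm T)=\pm\pi m+O(1/T)$. So the right side of (16) equals $2\pi m+O(1/T)$.

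### Step 4: level curves

The harmonic function $x_3$ has finitely many critical points, since it has none on the end. Let $t$ be a regular value. Outside a compact set, the level set $\{x_3=t\}$ consists of two rays in the $z$-plane. So it has exactly one noncompact component $\Gamma_t$.

Put $d(t)=\min_{\Gamma_t}r$. Since $r\to\infty$ at both ends of $\Gamma_t$,
$$n(r,t)\ge2\qquad\text{for }r>d(t). \tag{17}$$

The function $d$ is bounded on bounded sets. For large $|t|$, the line $\operatorname{Im}z=t$ meets the curve $\operatorname{Re}\omega=0$. There (6) gives $r=e^{\operatorname{Re}\sigma}|\sin\operatorname{Im}\sigma|=O(t^{-2})$. Thus $d$ is integrable.

By (17), the negative part of $2\lambda s(n-2)$ has integral at most $4\int d(t)\,dt<\infty$. We may therefore let $T\to\infty$ in (16), using monotone convergence. This proves (3), with absolute convergence.

### Step 5: positivity and rigidity

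Suppose that $M$ contains a vertical ray. Parametrize $\Gamma_t$ by arclength $l\in\mathbb R$, and let $W_t(l)$ be its horizontal position. This function is real-analytic.

By (7), the half-turn about the axis exchanges the two ends of this curve. So there is $l_0$ with
$$W_t(l_0-l)=-W_t(l)$$
for all large $l$. By analyticity this holds for all $l$. Taking $l=l_0/2$ gives $d(t)=0$. Now (17) gives $n\ge2$ almost everywhere, and (3) gives $m\ge0$.

If $m=0$, then $\mathcal D\equiv0$, so $N_r\equiv0$ off the axis. The level curves of the end are then radial, and hence straight. Their direction is $\arg W_x=\arg g=y+\operatorname{Im}f$. Hence $\operatorname{Im}f'\equiv0$, which forces $f\equiv0$.

The analytic function $\operatorname{Im}(We^{-ix_3})$ now vanishes on the end, and therefore on all of $M$. So $X$ is a local isometry from the complete connected surface $M$ to the simply connected surface $H$. It is therefore a diffeomorphism onto $H$.

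Conversely, if $M=H$, then $f\equiv0$ by (2), and so $m=0$. ∎

### Proof of the Main Theorem

By Lemma 6, $E$ is helicoidal and $c_1=-m$ is real. If $f\equiv0$, then $u\equiv0$. Otherwise Theorem 1 gives the expansion in (a). It also gives the limit, since $\max_t|t|/(1+t^2)=1/2$. Theorem 2 gives (b).

To realize a given $m\in\mathbb R$, take $\sigma=-m\omega^{-2}$ in Proposition 5. By (6), the imaginary axis is mapped to vertical rays and the real axis to horizontal rays. ∎

These last examples satisfy all the hypotheses of Hoffman and McCuan. For $m<0$, they are not the end of any complete one-ended minimal surface without boundary, of any genus.

## 5. Proof of Theorem 3

Since $M\ne H$, the argument at the end of Step 5 shows that $f\not\equiv0$.

On the compactification $\overline M$, the form $dz=i\,dh$ has one double pole and therefore $2\gamma$ zeros. These are the zeros and poles of $g$, with the same multiplicities.

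The meromorphic form $dg/g-dz$ thus has at most $2\gamma$ poles, all simple. Near the puncture it equals $df$, so it vanishes there to order $k-1$. Its divisor has degree $2\gamma-2$. Hence $k-1\le4\gamma-2$.

Now let $\gamma=1$, and suppose for a contradiction that $c_1=0$. We use the antiholomorphic dynamics introduced by Bergweiler and Eremenko [BE] to count the critical points of Green's function on a torus.

### An antiholomorphic map

Write $\overline M=\mathbb T=\mathbb C/\Lambda$, with coordinate $w$, area $\pi$, and the puncture at $0$. Let $\wp,\zeta_\Lambda,\sigma_\Lambda$ be the Weierstrass functions. By Legendre's relation, there is a constant $A$ such that
$$\zeta_\Lambda(w+\ell)-\zeta_\Lambda(w)=A\ell+\bar\ell\qquad(\ell\in\Lambda).$$
Define
$$G(w)=\overline{\zeta_\Lambda(w)-Aw}.$$
This map is odd and satisfies $G(w+\ell)=G(w)+\ell$. So it induces an antiholomorphic map $G:\mathbb T\setminus\{0\}\to\mathbb T$. Its critical points are the zeros of $\wp+A$, so its critical values form a set $V=\{v,-v\}\subset\mathbb T$.

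**Lemma 7.** *Suppose $w_*\in\mathbb T\setminus\{0\}$ satisfies $G(w_*)=\pm w_*$ and $|\wp(w_*)+A|\le1$. Then the $G$-orbit of $v$ is defined for all time and converges in $\mathbb T/\{\pm1\}$ to the class of $w_*$.*

*Proof.* This is Fatou's classical argument. We first check that $G$ is a covering over $\mathbb T\setminus V$.

In the plane, $G(w)-w$ is bounded outside small disjoint disks around the lattice points. So every component of the preimage of a bounded disk is bounded, and is mapped properly onto that disk. If the disk contains no critical value, each component is mapped homeomorphically. This proves the covering property.

The holomorphic map $G^2=G\circ G$ fixes $w_*$, with multiplier $\mu=|\wp(w_*)+A|^2\in[0,1]$. If $\mu=0$, then $v=\pm w_*$ and we are done.

Suppose $\mu>0$. The map $G^2$ is not the identity, because $G$ is infinite-to-one near $0$. Apply the theorem of Koenigs if $\mu<1$, or of Leau and Fatou if $\mu=1$ [Mi, §§8, 10]. We obtain an injective holomorphic map $\psi:\Omega\to\mathbb T$ with $G^2\circ\psi=\psi\circ\mathcal L$, where:

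- if $\mu<1$, then $\Omega$ is a disk about $0$ and $\mathcal L(t)=\mu t$;
- if $\mu=1$, then $\Omega$ is a right half-plane and $\mathcal L(t)=t+1$.

The image of $\psi$ lies in the set $U$ of points whose $G^2$-orbit is defined for all time and tends to $w_*$.

Suppose $U$ is disjoint from $V\cup G(V\setminus\{0\})$. Lifting $\psi\circ\mathcal L$ twice through $G$ extends $\psi$ to the larger simply connected domain $\mathcal L^{-1}(\Omega)$, still with values in $U$. Repeating this gives a nonconstant holomorphic map $\mathbb C\to U\subset\mathbb T\setminus\{0\}$. Its lift to $\mathbb C$ omits $\Lambda$, contradicting Picard's theorem.

So $U$ contains $\pm v$ or $\pm G(v)$. Since $G$ is odd and continuous at $w_*$, the lemma follows. ∎

We now exhibit two points to which Lemma 7 applies.

### The first point

The function
$$\log|\sigma_\Lambda(w)|-\tfrac12\operatorname{Re}(Aw^2)-\tfrac12|w|^2$$
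is $\Lambda$-periodic and tends to $-\infty$ at $0$. Let $w_0$ be a maximum point. The vanishing of the gradient gives $G(w_0)=w_0$.

The second derivative in a unit direction $e$ is $-\operatorname{Re}\big((\wp(w_0)+A)e^2\big)-1$. It is nonpositive for every $e$, so $|\wp(w_0)+A|\le1$.

### The second point

The form $dg/g$ has no residue at the puncture. So $g$ has exactly one zero $p$ and one pole, both simple, and these are the two zeros of $dz$. Hence
$$dz=-C\big(\wp(w)-\wp(p)\big)\,dw,\qquad C\ne0 .$$
The pole of $g$ is therefore $-p$, and $p\ne-p$ in $\mathbb T$. Fix a lift of $p$ to $\mathbb C$.

The periods of $dz$ are $C(A+\wp(p))\ell+C\bar\ell$. They are real, because $x_3$ is single-valued. Thus
$$C\big(A+\wp(p)\big)=\overline C,\qquad\text{and so}\qquad |\wp(p)+A|=1. \tag{18}$$

The form $dg/g-dz$ has residues $\pm1$ at $\pm p$. Since $c_1=0$, it vanishes at $0$. It therefore equals
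$$\big(\zeta_\Lambda(w-p)-\zeta_\Lambda(w+p)+2\zeta_\Lambda(p)\big)\,dw .$$
Integrating,
$$g=\text{const}\cdot\frac{\sigma_\Lambda(w-p)}{\sigma_\Lambda(w+p)}\exp\big(2\zeta_\Lambda(p)w+C\zeta_\Lambda(w)+C\wp(p)w\big).$$

Under $w\mapsto w+\ell$, the quotient of sigma functions is multiplied by $e^{-2p(A\ell+\bar\ell)}$. Using (18), the periodicity of $g$ says that
$$\big(2\overline{G(p)}+\overline C\big)\ell-(2p-C)\bar\ell\in2\pi i\mathbb Z\qquad(\ell\in\Lambda).$$
The real part of this expression vanishes for all $\ell$, so $2G(p)+C=2p-C$. The imaginary part then gives $\operatorname{Im}\big(\overline{(2p-C)}\,\ell\big)\in\pi\mathbb Z$ for all $\ell$. Since $\mathbb T$ has area $\pi$, this means $2p-C\in\Lambda$. Therefore
$$G(p)=p-C\equiv-p\pmod\Lambda .$$

### The contradiction

Lemma 7 applies to both $w_0$ and $p$. The orbit of $v$ has only one limit in $\mathbb T/\{\pm1\}$, so $p=\pm w_0$. Then $p=G(p)=-p$ in $\mathbb T$, a contradiction. Hence $c_1\neq0$ and $k=1$. ∎
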